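\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The exact order of the variational multiplier problem]
{The exact number of differentiations in the variational multiplier problem for systems of second-order partial differential equations}
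\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variational multiplier problem is studied for systems $g^{ij}(x,u)u^\alpha_{ij}+f^\alpha=0$ in $m$ dependent and $n\ge2$ independent variables. For the subclass $u^\alpha_{xy}=f^\alpha$, Biesecker found the multipliers by differentiating a system of linear algebraic equations at most $m(m+1)/2$ times. The optimal number of differentiations is determined here for every $m$ and $n$. It equals $0,2,4,4,6$ for $m=1,\dots,5$ and $2m-5$ for $m\ge6$. It is also shown that exactly $2m-8$ differentiations are needed to decide whether a non-degenerate multiplier exists when $m\ge13$, and exactly $m$ to decide whether a definite one exists when $m\ge2$. All the bounds are attained by linear hyperbolic systems in the plane.
\end{abstract}
\maketitle

\section{Introduction}

We consider the inverse problem of the calculus of variations for systems
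\begin{equation}\label{sys}
F^\alpha=g^{ij}(x,u)\,u^\alpha_{ij}+f^\alpha(x,u,u_i)=0,\qquad \det(g^{ij})\ne0,
\end{equation}
in $m$ dependent variables $u^\alpha$ and $n\ge2$ independent variables $x^i$. The symmetric matrix $g^{ij}$ may have any signature. The coefficients are smooth for $z=(x,u)$ in an open set $B$ and for first derivatives in a convex open set. This class contains the harmonic map and wave map equations, as well as the hyperbolic systems
\begin{equation}\label{gordon}
u^\alpha_{xy}=f^\alpha(x,y,u,u_x,u_y).
\end{equation}

A \emph{variational multiplier} is a matrix $M(x,u,u_i)$ such that $MF$ is locally the Euler--Lagrange expression of a Lagrangian, which may have any order. We allow $M$ to be degenerate, so that the multipliers form a real vector space. The system is \emph{variational} if it has a non-degenerate multiplier.

For ordinary differential equations the multiplier problem was studied by Douglas \cite{Do} and by Anderson and Thompson \cite{AT}, among many others. Anderson and Duchamp \cite{AD} solved it for scalar quasilinear equations. Henneaux \cite{He} treated field equations and partially solved the problem for harmonic maps; see also Hronek \cite{Hr}.

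Our starting point is the main theorem of Biesecker \cite[Theorem 2.4]{Bi}. From the invariants of \eqref{gordon} he forms a system of linear algebraic equations for $M$ with matrix $\Phi_0$. Differentiating it $k$ times gives a matrix $\Phi_k$. Where the rank is constant, the number of independent multipliers is the nullity of $\Phi_k$ for $k=m(m+1)/2$. This value of $k$ is the dimension of the space of symmetric matrices. The same count governs the general procedure for finding parallel sections of a vector bundle, described for instance by Atkins \cite{At}. We know of no smaller published bound. Biesecker also conjectured in \cite[Section 7]{Bi} that his solution extends to the systems \eqref{sys}.

We show that the required number of differentiations grows only linearly, and we compute it exactly. For the whole class \eqref{sys}, and already for \eqref{gordon}, it is
\begin{equation}\label{nu}
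\nu(1)=0,\qquad \nu(m)=\max\{\,2\lceil m/2\rceil,\ 2m-5\,\}\quad(m\ge2).
\end{equation}
The sequence begins $0,2,4,4,6,7,9,11,\dots$. The irregular values at the start come from a special family of examples in odd dimensions.

The first step towards this bound is to evaluate the algebraic conditions on a pair of vectors, which produces a bilinear form of rank at most $2m$. This adapts an argument that Kionke and Schesler \cite{KS} used for commutators in representations of direct products. The exact value requires in addition a structure theorem for the cases in which more than $m$ differentiations are needed, and a study of matrices that commute with several of their derivatives. Matrices that commute with their first derivative were considered by Schur; see \cite{HMS}.

In Section 2 we state the main theorem and deduce it from two propositions. Section 3 contains the examples which show that it is sharp. Sections 4 and 5 prove the bounds on the number of differentiations. In Section 6 we derive the conditions on a multiplier for \eqref{sys}, following the pattern of \cite{AD,He,Bi}. The appendix proves a lemma on commuting derivatives.

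\section{Main Results}

We regard a symmetric matrix $A$ both as a bilinear form and as a map into the dual space, and we put
\[
\omega(A,X)=AX-X^TA,\qquad \sigma(A,X)=AX+X^TA .
\]
We call $X$ \emph{self-adjoint} for $A$ if $\omega(A,X)=0$, and \emph{skew-adjoint} for $A$ if $\sigma(A,X)=0$. The usual rules for commutators and anticommutators of such matrices hold even if $A$ is degenerate.

Let $\Gamma=\Gamma_a\,dz^a$ be a matrix of 1-forms on $B$, with curvature matrices $R_{ab}$ and covariant derivatives
\[
\nabla_aX=\partial_aX+[\Gamma_a,X],\qquad \nabla_aM=\partial_aM-\sigma(M,\Gamma_a).
\]
Given two families $\cP,\cQ$ of matrix functions on $B$, consider the following equations for a symmetric matrix $M(z)$:
\begin{equation}\label{cond}
\nabla M=0,\qquad \omega(M,X)=0\ \ (X\in\cP),\qquad \sigma(M,Y)=0\ \ (Y\in\cQ).
\end{equation}
Let $\cM_k(z)$ be the space of symmetric matrices $A$ such that
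\[
\omega(A,\nabla_{a_1}\!\cdots\nabla_{a_j}X)=0,\qquad \sigma(A,\nabla_{a_1}\!\cdots\nabla_{a_j}Y)=0
\]
at $z$, for all $j\le k$, $X\in\cP$ and $Y\in\cQ$. These are the linear equations obtained by differentiating the algebraic part of \eqref{cond} up to $k$ times.

\begin{prop}\label{Pcond}
For every system \eqref{sys} there are explicit data $\Gamma,\cP,\cQ$ such that the variational multipliers are precisely the solutions $M(z)$ of \eqref{cond}, and
\begin{equation}\label{curv}
\sigma(A,R_{ab}(z))=0\quad\text{for all }A\in\cM_1(z).
\end{equation}
For the systems \eqref{gordon} in the normal form of \cite{Bi}, the data can be chosen so that $\cM_k$ is the nullspace of $\Phi_k$.
\end{prop}

The second proposition concerns functions of one variable. Let $M(t)$ be a smooth curve of symmetric $m\times m$ matrices and $P(t)$ a smooth curve of arbitrary $m\times m$ matrices. The pair $(M,P)$ has \emph{order} $N$ if $\omega(M,P^{(j)})\equiv0$ for $j<N$, while $\omega(M,P^{(N)})$ vanishes nowhere. The Leibniz rule then gives
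\begin{equation}\label{leib}
\omega(M^{(i)},P^{(j)})=
\begin{cases}0,& i+j<N,\\ (-1)^i\,\omega(M,P^{(N)}),& i+j=N.\end{cases}
\end{equation}
The \emph{skew order} is defined in the same way, with $\sigma$ in place of $\omega$.

\begin{prop}\label{Porder}
Let $(M,P)$ be a real pair of order $N$.
\begin{enumerate}
\item[(i)] $N\le\nu(m)$.
\item[(ii)] If $M$ is non-degenerate, then $N\le\max\{m+1,\ \lfloor3m/2\rfloor-1,\ 2m-8\}$. This maximum is $2m-8$ when $m\ge13$.
\item[(iii)] If $M$ is definite, then $N\le m$.
\end{enumerate}
The skew order of a pair, when it exists, is at most $m-1$.
\end{prop}

\begin{theorem}\label{main}
Consider a system \eqref{sys} and a connected, simply connected open set $U\subset B$ on which $\cM_k$ has constant dimension. Assume one of the following:
\begin{enumerate}
\item[(i)] $k\ge\nu(m)$;
\item[(ii)] $m\ge13$, $k\ge2m-8$, and each $\cM_k(z)$ contains a non-degenerate form;
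\item[(iii)] $k\ge m$, and each $\cM_k(z)$ contains a definite form.
\end{enumerate}
Then for every $z\in U$, the map $M\mapsto M(z)$ is an isomorphism from the space of variational multipliers on $U$ onto $\cM_k(z)$.

For $m\ge2$, none of the three bounds on $k$ can be lowered, either for the systems \eqref{gordon} or for the systems \eqref{sys} with any fixed $n$ and signature.
\end{theorem}

In particular, \cite[Theorem 2.4]{Bi} holds with the matrix $\Phi_{\nu(m)}$, and in general with no earlier one. Under the constant rank hypothesis, a system with $m\ge13$ is variational near $z$ if and only if $\cM_{2m-8}(z)$ contains a non-degenerate form. Likewise a system has a definite multiplier near $z$ if and only if $\cM_m(z)$ contains a definite form.

\begin{proof}
Sharpness is proved in Section 3. For the first statement, we begin on an open subset of $U$ where $\cM_0,\dots,\cM_{k+1}$ all have constant dimension. The union of such subsets is dense in $U$.

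By the Leibniz rule, a section $M$ of $\cM_j$ lies in $\cM_{j+1}$ if and only if every $\nabla_aM$ lies in $\cM_j$. By \eqref{curv} and induction, it follows that the $i$-th covariant derivatives of the curvature matrices are skew-adjoint for $\cM_{i+1}$, for $i\le k-1$.

Suppose that $\cM_k(z)\ne\cM_{k+1}(z)$. Choose a local section $M$ of $\cM_k$ with $M(z)\notin\cM_{k+1}(z)$. In cases (ii) and (iii) we can take $M$ non-degenerate or definite, since these are open conditions. Then one of the expressions
\[
\omega(M,\nabla_{a_0}\!\cdots\nabla_{a_k}X),\quad X\in\cP,\qquad
\sigma(M,\nabla_{a_0}\!\cdots\nabla_{a_k}X),\quad X\in\cQ,
\]
is nonzero at $z$. Interchanging two adjacent indices changes $\nabla_{a_0}\!\cdots\nabla_{a_k}X$ by a sum of commutators $[\nabla^iR,\nabla^jX]$ with $i+j=k-1$. Here $\nabla^iR$ is skew-adjoint for $M$, so these commutators do not contribute. The expression is therefore symmetric in $a_0,\dots,a_k$, and it is nonzero when all the derivatives are taken in some one direction.

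Restrict $M$ and $X$ to a short segment through $z$ in that direction, and write them in a parallel frame. We obtain a pair of order $k+1$ or of skew order $k+1$. Since $k\ge m-1$ in all three cases, this contradicts Proposition \ref{Porder}.

Thus $\cM_k=\cM_{k+1}\subset\cM_1$ on a dense subset of $U$. There the bundle $\cM_k$ is preserved by $\nabla$, and it is flat by \eqref{curv}. Both properties extend to $U$ by continuity. Hence each element of $\cM_k(z)$ extends uniquely to a parallel section of $\cM_k$ over $U$, and this section solves \eqref{cond}. Conversely, every solution of \eqref{cond} is a parallel section of $\cM_k$.
\end{proof}

\begin{remark}
A constant rank hypothesis is necessary for any bound. For the system $u_{xy}=x^rv$, $v_{xy}=0$, the dimension of $\cM_k$ at $x=0$ is $3$ for $k<r$ and $2$ for $k\ge r$. The assertion in the proof of \cite[Theorem 2.4]{Bi} that the rank stabilizes at every point after $m(m+1)/2$ steps must be read with such a hypothesis.
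\end{remark}

\section{Examples}

All our examples have the form $u_{xy}=P(x)u$. In any number of variables, the system $g^{ij}u_{ij}=P(x^1)u$ with constant $g^{ij}$ serves equally well. For these systems the data of Section 6 give
\[
\cM_k(x)=\{A:\ \omega(A,P^{(j)}(x))=0\text{ for }j\le k\},
\]
and the multipliers are the constant $A$ with $\omega(A,P)\equiv0$. If $(M,P)$ has order $N$, then $M(x)$ lies in $\cM_{N-1}(x)$ and is not a multiplier. The conclusion of Theorem \ref{main} then fails for $k=N-1$ on every interval. Note also that
\begin{equation}\label{rk1}
\omega(A,p\otimes\xi)=Ap\wedge\xi
\end{equation}
for a vector $p$ and a covector $\xi$.

\begin{exam}[Order $2m-5$]\label{E1}
For $m\ge3$, consider the system
\[
v_{xy}=w_{xy}=0,\qquad u^a_{xy}=x^av+x^{m-2+a}w,\quad a=0,\dots,m-3 .
\]
Let $e_1,e_2$ be the basis vectors corresponding to $v,w$, and let $W$ be the span of the others. If $A(W,W)=0$, then $\omega(A,P)=\phi(x)\,e^1\wedge e^2$ with $\phi=A(e_1,Pe_2)-A(e_2,Pe_1)$. Every polynomial $\phi$ of degree at most $2m-5$ occurs. Taking $\phi=(x-t)^{2m-5}$ defines a curve $M(t)$ such that $(M,P)$ has order $2m-5$.
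\end{exam}

\begin{exam}[Order $2\lceil m/2\rceil$]\label{E2}
Let $m\ge3$ be odd, and let $p(x)\in\R^m$ be a solution of $p^{(m)}=p$ with nonzero Wronskian. Define a non-degenerate symmetric form by
\[
M(p^{(a)},p^{(b)})=(-1)^a\delta_{a+b,m-1},\qquad 0\le a,b<m,
\]
and put $\xi=Mp$ and $P=p\otimes\xi$. Then $\xi(p^{(b)})=\delta_{b,m-1}$ for $b<m$, so $\xi$ also has nonzero Wronskian. Differentiating the definition of $M$ gives $M'=-2\,\xi\otimes\xi$. By \eqref{rk1}, $\omega(M,P)=0$ and
\[
\omega(M'(s),P(t))=-2\,\langle\xi(s),p(t)\rangle\ \xi(s)\wedge\xi(t).
\]
The right side vanishes to order exactly $m$ at $t=s$. Hence $(M,P)$ has order $m+1$. Lemma \ref{Lrank1} below gives $\cM_m=\R M$, so the system has no nonzero multiplier.

For even $m\ge4$, adjoin the equation $w_{xy}=0$ to the example in $m-1$ variables. The pair $(M\oplus1,P\oplus0)$ has order $m$. Every multiplier restricts to zero on the first summand and is therefore degenerate.
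\end{exam}

\begin{exam}[Definite forms, order $m$]\label{E3}
Let $m\ge2$ and $p=(1,x,\dots,x^{m-1})$. Define $\eta$ by $\langle\eta(s),p(t)\rangle=(t-s)^{m-1}$. For $x>0$ put
\[
M=I+\int_0^x\eta\otimes\eta\,ds,\qquad \xi=Mp,\qquad P=p\otimes\xi .
\]
Then $M$ is positive definite, $\omega(M,P)=0$, and
\[
\omega(M'(s),P(t))=(t-s)^{m-1}\eta(s)\wedge\xi(t).
\]
Since $\eta(p)=0<\xi(p)$, we have $\eta\wedge\xi\ne0$. So the pair has order $m$.

A multiplier $A$ satisfies $Ap=\lambda(x)Mp$. Differentiating $A(p,p)=\lambda M(p,p)$ and using $M'p=0$, we find $\lambda'=0$. Since $M'p^{(b)}=0$ for $b<m-1$, repeated differentiation of $(A-\lambda M)p=0$ gives $A=\lambda M$. As $M$ is not constant, $A=0$.
\end{exam}

\begin{exam}[Non-degenerate forms, order $2m-8$]\label{E4}
Let $m\ge5$ and $N=2m-8$. Let $p(x)$ be an $(m-4)\times2$ matrix whose entries are $1,x,\dots,x^{N-1}$, and let $\mu$ be a constant matrix of the same size. With blocks of sizes $2,m-4,2$, put
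\[
P=\begin{pmatrix}0&0&0\\ p&0&0\\ x^N\varepsilon&p^T&0\end{pmatrix},\qquad
A=\begin{pmatrix}0&\mu^T&I\\ \mu&I&0\\ I&0&0\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The form $A$ is non-degenerate. The only nonzero block of $\omega(A,P)$ is $2x^N\varepsilon+\mu^Tp-p^T\mu$, and for a suitable $\mu=\mu(t)$ this equals $2(x-t)^N\varepsilon$. We obtain a pair of order $2m-8$.

The system is not variational. Indeed, every coefficient of the polynomial $P$ is self-adjoint for any multiplier. Up to sign, the leading coefficient $E$ is the commutator of the two coefficients that come from the first row of $p$. Thus $E$ is also skew-adjoint, and the multiplier annihilates the image of $E$.
\end{exam}

Examples \ref{E1} and \ref{E2}, together with Example \ref{E3} for $m=2$, show that (i) in Theorem \ref{main} is sharp. Examples \ref{E4} and \ref{E3} do the same for (ii) and (iii).

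These lower bounds do not depend on the algorithm. In any of the examples, replace $P$ by its Taylor polynomial of degree $N-1$ at a generic point $x_0$, where $N$ is the order of the pair. Both systems satisfy the constant rank hypothesis near $x_0$, and their coefficients have the same $(N-1)$-jet there. Yet $M(x_0)$ is a multiplier for the new system and not for the old one.

\section{Classification of Pairs of High Order}

In this section and the next we allow complex curves, acting on $V=\C^m$. We shrink the parameter interval whenever convenient, so that all ranks under consideration are constant. We first arrange that the span $\cS$ of the matrices $M(t)$ and the span $\cT$ of the matrices $P(t)$ are the same on every subinterval. Recall that if a curve spans the same $r$-dimensional space on every subinterval, then its derivatives of order less than $r$ form a basis of that space on a dense open set.

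For $v,w\in V$, define a bilinear form on $\cS\times\cT$ by
\[
b_{v,w}(A,X)=\omega(A,X)(v,w)=A(v,Xw)-A(Xv,w).
\]
We write $\omega(V_1,V_2)=0$ if $b_{v,w}=0$ for all $v\in V_1$ and $w\in V_2$. Let $\cK$ be the space of matrices that are skew-adjoint for every $A\in\cS$.

\begin{lemma}\label{Lbasic}
{\rm(a)} If $(M,P)$ has order $N$ and $b_{v,w}\ne0$, then $\rank b_{v,w}\ge N+1$.

{\rm(b)} If a smooth curve $Q(t)$ is skew-adjoint for $M^{(i)}(t)$ for all $i<m$, then $Q(t)\in\cK$.
\end{lemma}

\begin{proof}
(a) Let $r\ge N$ be least such that $b_{v,w}(M,P^{(r)})\not\equiv0$. As in \eqref{leib}, the matrix $b_{v,w}(M^{(i)},P^{(j)})$, $0\le i,j\le r$, is zero above its antidiagonal. At some $t$ it has no zero entry on the antidiagonal, and there it is invertible.

(b) Fix $v$. For a dense set of $t$, the covectors $M^{(i)}v$ with $i<m$ span $\cS v$, and they annihilate $Qv$. Hence $A(v,Q(t)v)=0$ for all $A\in\cS$ and all $t$.
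\end{proof}

A subspace of $V$ is \emph{invariant} if it is preserved by $\cT$. The pair is \emph{irreducible} if $0$ and $V$ are the only invariant subspaces. Adding a scalar function to $P$ changes neither the order nor the invariant subspaces.

\begin{prop}\label{Pstruct}
Let $(M,P)$ have order $N\ge m+1$. There are invariant subspaces $W\subset V_0$ with $\omega(V_0,V_0)\ne0$ and $\omega(W,V_0)=0$, such that either
\begin{enumerate}
\item[(a)] $\dim V_0/W=2$ and $\cT$ acts on $V_0/W$ by scalars, or
\item[(b)] $V_0/W$ is irreducible and $A(W,V_0)=0$ for all $A\in\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $V$ as a module over the free algebra generated by $\cT$, and let $\cT$ act on dual spaces by transposes. We use three observations.
\begin{enumerate}
\item If $V_1,V_2$ are submodules with $\omega(V_1,V_2)=0$, then each $A\in\cS$ induces a homomorphism $V_1\to V_2^*$.
\item If $V_1$ has a unique maximal submodule, with quotient $T$, then for every module $Y$ we have $\dim\operatorname{Hom}(V_1,Y)\le[Y:T]$. Here $[Y:T]$ is the multiplicity of $T$ as a composition factor. This follows from Schur's lemma by induction on the length of $Y$.
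\item Let $W_a\subset V_a$, $a=1,2$, be submodules. Suppose that the forms with $A(W_1,V_2)=A(V_1,W_2)=0$ have codimension at most $c$ in $\cS$. Then for $v\in V_1$ and $w\in V_2$,
\[
\rank b_{v,w}\le c+\dim V_1/W_1+\dim V_2/W_2 .
\]
Indeed, on these forms $b_{v,w}$ depends only on the covectors $Av\in(V_2/W_2)^*$ and $Aw\in(V_1/W_1)^*$.
\end{enumerate}
By Lemma \ref{Lbasic}, every nonzero $b_{v,w}$ has rank at least $m+2$. Let $V_0$ be a minimal submodule with $\omega(V_0,V_0)\neq0$.

\smallskip
\emph{Case 1: $V_0$ has two distinct maximal submodules $Y_1,Y_2$.} Put $W=Y_1\cap Y_2$ and $T_a=Y_a/W$. Since $\omega(Y_a,Y_a)=0$ and $V_0=Y_1+Y_2$, we have $\omega(W,V_0)=0$ and $\omega(Y_1,Y_2)\ne0$. Let $V_a$ be a minimal submodule of $Y_a$ not contained in $W$. Its unique maximal submodule is $V_a\cap W$, with quotient $T_a$. Choose $v\in V_1$ and $w\in V_2$ with $b_{v,w}\ne0$. Applying the observations to the homomorphisms $V_a\to W^*$ gives
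\[
\rank b_{v,w}\le[W^*:T_1]+[W^*:T_2]+\dim T_1+\dim T_2 .
\]
The first two terms add up to at most $\dim W$, unless $T_1$ and $T_2$ are isomorphic and one-dimensional. As the rank exceeds $m$, this exception must occur, and (a) holds.

\smallskip
\emph{Case 2: $V_0$ has a unique maximal submodule $W$.} Put $T=V_0/W$ and $n_0=\dim T$. We have $\omega(W,W)=0$.

Suppose that $\omega(W,V_0)\ne0$, and let $V_1\subset W$ be a minimal submodule with $\omega(V_1,V_0)\neq0$. The sum $W_1$ of its proper submodules satisfies $\omega(W_1,V_0)=0$, so $W_1$ is its unique maximal submodule. Put $n_1=\dim V_1/W_1$ and $s=\dim W/W_1\ge n_1$.

The requirement $A(V_0,W_1)=0$ imposes at most $\dim W_1$ conditions on $A$. The forms that satisfy it induce homomorphisms $V_1/W_1\to(W/W_1)^*$. So the requirement $A(V_1,W)=0$ imposes at most $s/n_1$ further conditions. Since $s/n_1+n_1\le s+1$, for $v\in V_1$ and $w\in V_0$ we obtain
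\[
\rank b_{v,w}\le\dim W_1+s/n_1+n_1+n_0\le m+1 .
\]
This is a contradiction, so $\omega(W,V_0)=0$.

If some $A\in\cS$ had $A(V_0,W)\ne0$, then $T$ would be a composition factor of $W^*$, and $\dim W\ge n_0$. For all $v,w\in V_0$ we would get
\[
\rank b_{v,w}\le(\dim W)/n_0+2n_0\le\dim W+1+n_0\le m+1 .
\]
This is again impossible, so (b) holds.
\end{proof}

In case (b), the pair descends to an irreducible pair on $V_0/W$ of order at least $N$. Such pairs are controlled by the next result, whose proof we postpone to Section 5.

\begin{prop}\label{Pirr}
Let an irreducible pair have order $m+d$, with $d\ge1$. Then either $d=1$ and $m$ is odd, or
\begin{equation}\label{md}
m\ge2d+2,\qquad\text{and}\quad m\ge2d+3\ \text{ if }d\le2 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{Porder}]
If the skew order were at least $m$, then $P$ and all its derivatives would lie in $\cK$, by the Leibniz rule and Lemma \ref{Lbasic}(b). This proves the last assertion. No pair has an order when $m=1$, and $\nu(m)\ge m$ otherwise. So for the other assertions we may assume $N\ge m+1$.

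\smallskip
\emph{Proof of} (iii). As $P$ is self-adjoint for a definite form, we can write $P=\sum\lambda_a\pi_a$ with distinct eigenvalues $\lambda_a$ and smooth spectral projections $\pi_a$. By \eqref{leib} and Lemma \ref{Lbasic}(b), the commutator $Q=[P,P']$ lies in $\cK$. Moreover
\[
P'=\sum_a\lambda_a'\pi_a+\sum_{a\ne b}\frac{\pi_aQ\pi_b}{\lambda_a-\lambda_b}.
\]
For the form $M^{(N-1)}$, the $\pi_a$ are self-adjoint and $Q$ is skew-adjoint. Hence $\omega(M^{(N-1)},P')=0$, contrary to \eqref{leib}.

\smallskip
\emph{Proof of} (i) \emph{and} (ii) \emph{in case} (b). Both bounds are nondecreasing in $m$, so it suffices to check them for an irreducible pair of order $m+d$. If $d=1$, then $m$ is odd or $m\ge5$, and $m+1\le\nu(m)$. If $d\ge2$, then \eqref{md} gives $m\ge d+5$ and $d\le m/2-1$. Hence $m+d\le2m-5$ and $m+d\le\lfloor3m/2\rfloor-1$.

\smallskip
\emph{Proof of} (i) \emph{and} (ii) \emph{in case} (a). Subtract a scalar function from $P$ so that $\cT V_0\subset W$. Let $v,w$ be a basis of $V_0$ modulo $W$. The form $b=b_{v,w}$ is nonzero, and up to a factor it does not depend on this basis. It factors through the two maps
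\begin{equation}\label{two}
A\mapsto(Av,Aw)\in W^*\oplus W^*,\qquad X\mapsto(Xv,Xw)\in W\oplus W .
\end{equation}
Thus $N+1\le\rank b\le2\dim W\le2m-4$, which proves (i).

Now let $A_0\in\cS$ be non-degenerate. We know that $\rank b\ge m+2$, and we show that $\rank b\le2m-7$. Suppose not. Then $\dim W$ is $m-3$ or $m-2$.

If $\dim W=m-3$, then both maps \eqref{two} are onto. For $X,Y\in\cT$, the condition $\omega(W,V_0)=0$ gives
\[
A(v,XYw)=A(Xv,Yw)=A(YXv,w).
\]
Choosing $A$ with $Aw|_W=0$ and $Av|_W$ arbitrary, we find $XYw=0$. Hence $A(Xv,Yw)=0$ for every $A\in\cS$. So $W$ is isotropic for $A_0$, and $\rank b\le2\dim W\le m$. This is a contradiction.

If $\dim W=m-2$, then $V_0=V$. Let $W^\perp$ be the two-dimensional orthogonal space of $W$ for $A_0$. For $A\in\cS$ put $J=A_0^{-1}A$. If $X\in\cT$, $e\in V$ and $y\in W$, then
\[
A_0(JXe,y)=A(Xe,y)=A(e,Xy)=A_0(Je,Xy)=A_0(XJe,y).
\]
Thus $[J,X]V\subset W^\perp$. Suppose that $e$ and $Je$ are independent modulo $W$ for some $A$ and $e$. Take $(v,w)=(e,Je)$. Then $(Xv,Xw)$ is determined by $Xv\in W$ and $[J,X]v\in W^\perp$, so $\rank b\le m$, which is impossible.

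Therefore each $J$ is a scalar plus a map into $W$. This means that the forms with $A(W^\perp,V)=0$ have codimension one in $\cS$. If $W^\perp\not\subset W$, we can take $v\in W^\perp$, and then $\rank b\le1+\dim W<m$. Hence $W^\perp\subset W$, and
\[
\rank b\le1+2\dim(W/W^\perp)=2m-7 .
\]
This contradicts our supposition and proves (ii).
\end{proof}

\section{Irreducible Pairs}

We first treat curves $P$ of rank one, and then reduce the general case to the lemma in the appendix.

\begin{lemma}\label{Lrank1}
Let $P=p\otimes\xi$, where $p$ and $\xi$ have nonzero Wronskians. At each point, the forms $A$ with $\omega(A,P^{(j)})=0$ for all $j\le m$ constitute a space of dimension at most one. The order of a pair $(M,P)$ is at most $m+1$, and equality requires $m$ to be odd.
\end{lemma}

\begin{proof}
Fix $t_0$ and put $s=t-t_0$. By \eqref{rk1}, such a form satisfies
\[
Ap(t)=\lambda(s)\xi(t)+O(s^{m+1})
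\]
for some function $\lambda$. A linear function of $p(t)$ either is zero or vanishes at $t_0$ to an order less than $m$. So if $\lambda=O(s^m)$, then $A=0$. If $\lambda$ vanishes to order $l$ with $0<l<m$, choose $v$ such that $\xi(v)$ vanishes to order exactly $m-l$. Then $A(p,v)$ vanishes to order exactly $m$, which is impossible. Thus $A\mapsto\lambda(0)$ is injective, and this proves the first assertion.

A nonzero $A$ therefore maps $E_l=\langle p,\dots,p^{(l-1)}\rangle$ onto $\langle\xi,\dots,\xi^{(l-1)}\rangle$ for each $l\le m$. If the order were greater than $m+1$, then $M'$ would be a multiple of $M$, contrary to \eqref{leib}.

Let the order be $m+1$. At $t_0$ the form $M$ is invertible, and $M'p(t)$ is a multiple of $\xi(t)$ modulo $O(s^m)$. For a suitable constant $c$, the nonzero matrix $J=M^{-1}M'-cI$, evaluated at $t_0$, satisfies
\[
Jp(t)=\kappa(s)p(t)+O(s^m),\qquad\kappa(0)=0 .
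\]
If $\kappa$ vanishes to order $l$, then $0<l<m$, $\ker J=E_l$ and $\im J=E_{m-l}$. We may assume that $l$ is independent of $t_0$. Since $J$ is self-adjoint for $M$, we have $M(E_l,E_{m-l})=0$. That is, $\xi^{(a)}(p^{(b)})=0$ for $a<l$ and $b<m-l$.

By the Leibniz rule, $\xi^{(a)}(p^{(b)})=0$ whenever $a+b\le m-2$, and
\[
\xi^{(m-1)}(p)=(-1)^{m-1}\xi(p^{(m-1)})\ne0 .
\]
It follows that $M(p^{(m-1)},p)=(-1)^{m-1}M(p,p^{(m-1)})\ne0$. As $M$ is symmetric, $m$ is odd.
\end{proof}

\begin{lemma}\label{LK}
If an irreducible pair has order $N\ge m+1$, then $\cK=0$.
\end{lemma}

\begin{proof}
We have $\rank b_{v,w}\le\dim\cS v+\dim\cS w$. So by Lemma \ref{Lbasic}(a), $b_{v,w}=0$ whenever this sum is at most $m$. In particular, $\cS v=0$ implies $\cS Xv=0$ for $X\in\cT$. The common kernel of $\cS$ is thus invariant, and hence zero. Call $v$ \emph{small} if $\dim\cS v\le m/2$. Since $\omega(V,V)\ne0$, the small vectors do not span $V$.

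If $Q\in\cK$, then $PQ+QP\in\cK$ by Lemma \ref{Lbasic}(b). Let $\cD$ be the unital algebra generated by the products $Q_1Q_2$ of two elements of $\cK$. The identity
\[
[P,Q_1Q_2]=(PQ_1+Q_1P)Q_2-Q_1(PQ_2+Q_2P)
\]
shows that conjugation by $e^{sX}$ preserves $\cD$ for $X\in\cT$. It therefore preserves the radical of $\cD$ and fixes its central idempotents. So $(\operatorname{rad}\cD)V$ and the images of the central idempotents are invariant. By irreducibility, $\cD$ is isomorphic to a full matrix algebra, say of size $e$.

Each $Y\in\cD$ has an adjoint $Y^*\in\cD$, with $A(Yv,w)=A(v,Y^*w)$ for all $A\in\cS$. It is unique because $\cS$ has no common kernel, so $*$ is an anti-automorphism. If $\pi\in\cD$ is a minimal idempotent, then $\pi^*$ has rank $m/e$. Hence $\dim\cS v\le m/e$ for $v\in\im\pi$. These vectors span $V$ as $\pi$ varies, so $e=1$.

Suppose that $\cK\ne0$. The subspace $\cK V$ is invariant and therefore equals $V$. Hence some product $Q_1Q_2$ is a nonzero scalar. As all such products are scalars, $\cK=\C Q$ with $Q^2=I$. The eigenspaces $V_\pm$ of $Q$ are isotropic for every $A\in\cS$, and we may assume $\dim V_+\le m/2$. After subtracting a scalar function we have $PQ+QP=0$, so that $\cT$ interchanges $V_+$ and $V_-$.

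The vectors of $V_-$ are small, so $\omega(V_-,V_-)=0$. Also $\omega(V_-,V_+)=0$ by isotropy. Thus $AXv=X^TAv$ for $v\in V_-$, $X\in\cT$ and $A\in\cS$, and so $Xv$ is small. The invariant subspace $V_-+\cT V_-=V$ is then spanned by small vectors. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pirr}]
By \eqref{leib}, the matrices $P,\dots,P^{(d)}$ are self-adjoint for $M^{(i)}$ when $i<m$. Their commutators lie in $\cK$ by Lemma \ref{Lbasic}(b), so they vanish by Lemma \ref{LK}. The Leibniz rule and induction on $a+b$ now give
\begin{equation}\label{comm}
[P^{(a)},P^{(b)}]=0\qquad(a+b\le2d).
\end{equation}

A spectral projection $\pi$ of $P$ is a polynomial in $P$ with smooth coefficients, so it commutes with $\pi'$. Differentiating $\pi^2=\pi$ gives $\pi'=2\pi\pi'$, and hence $\pi'=0$. By irreducibility $\pi=I$. After subtracting a scalar function, $P$ is therefore nilpotent.

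Suppose that $X=P^{(a)}$ is nilpotent and $a<d$. On an interval where its Jordan type is constant, $X'=[Y,X]$ for some $Y$. Since $X'$ commutes with $X$, we get $\tr(X')^r=0$ for all $r\ge1$; this is the argument of Jacobson's lemma. So $P,\dots,P^{(d)}$ are all nilpotent.

If $P=p\otimes\xi$ has rank one, then by irreducibility $p$ spans $V$ and $\xi$ spans $V^*$ on every subinterval. Lemma \ref{Lrank1} then gives the first alternative. If the rank is at least two, Lemma \ref{Lapp} gives \eqref{md}.
\end{proof}

\section{Derivation of the Conditions on a Multiplier}

We use the Helmholtz criterion: a system of differential functions is locally an Euler--Lagrange expression if and only if its linearization is formally self-adjoint \cite[Theorem 5.92]{Ol}.

\begin{proof}[Proof of Proposition \ref{Pcond}]
Dividing $F$ by a positive function only rescales the multipliers, so we may assume $|\det g|=1$. Write the linearization of $F$ as
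\[
\ell_F=(D_i+\Omega_i)\,g^{ij}(D_j+\Omega_j)+\Lambda,\qquad
\Omega_i=\tfrac12g_{ij}\Bigl(\frac{\partial f}{\partial u_j}-(D_kg^{jk})I\Bigr).
\]
Here the $D_i$ are the total derivatives, and $\Lambda$ is a matrix function on the 2-jet space.

Suppose that $\ell_{MF}$ is self-adjoint. Its second-order terms show that $M$ is symmetric. Its first-order terms show that
\begin{equation}\label{H1}
D_iM=\sigma(M,\Omega_i)
\end{equation}
wherever $F=0$. The right side contains no second derivatives. Thus $(\partial M/\partial u^\gamma_j)\,s_{ij}=0$ for every symmetric $s$ with $g^{ij}s_{ij}=0$. These matrices $s$ have no common null vector, because the symmetric matrices that annihilate a given nonzero vector have codimension $n\ge2$. Hence $M=M(z)$, and \eqref{H1} holds identically.

Fix values $c^\gamma_i$ of the first derivatives, and put
\[
\Gamma_\gamma=\frac1n\,\frac{\partial\Omega_i}{\partial u^\gamma_i}\Big|_c,\qquad
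\Gamma_i=\Omega_i|_c-c^\gamma_i\Gamma_\gamma,\qquad
\Sigma_i=\Omega_i-\Gamma_i-u^\gamma_i\Gamma_\gamma .
\]
Let $\Gamma=\Gamma_i\,dx^i+\Gamma_\gamma\,du^\gamma$. Since $D_iM=\partial_iM+u_i^\gamma\partial_\gamma M$, equation \eqref{H1} is equivalent to $\nabla M=0$ together with $\sigma(M,\Sigma_i)=0$. Because $|\det g|=1$, we have
\[
(\Gamma_\gamma)^\alpha_\beta=\frac1{2n}\,g_{ij}\,\frac{\partial^2f^\alpha}{\partial u^\gamma_i\,\partial u^\beta_j}\Big|_c ,
\]
which is symmetric in $\beta$ and $\gamma$.

Now let $M(z)$ be any symmetric solution of \eqref{H1}. Then $M(D_i+\Omega_i)=(D_i-\Omega_i^T)\circ M$, so the operator $M(D_i+\Omega_i)g^{ij}(D_j+\Omega_j)$ is self-adjoint. The rest of $\ell_{MF}$ is the zeroth-order operator $\phi\mapsto M\Lambda\phi+\phi^\gamma(\partial_\gamma M)F$. Its bilinear form is
\[
M\bigl(\psi,(\Lambda+F^\gamma\Gamma_\gamma)\phi\bigr)+M(\phi^\gamma\Gamma_\gamma\psi,F),
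\]
and the last term is symmetric in $\phi$ and $\psi$. So $M$ is a multiplier if and only if $\Theta=\Lambda+F^\gamma\Gamma_\gamma$ is self-adjoint for $M$.

Let $\cP$ consist of the functions of $z$ obtained from $\Theta$ by giving the derivatives of $u$ constant values. Let $\cQ$ consist of the functions obtained in the same way from the $\Sigma_i$, together with the curvature matrices $R_{ab}$. The latter are skew-adjoint for every solution of $\nabla M=0$. This proves the first statement.

The normal form in \cite{Bi} is
\[
u^\alpha_{xy}+C^\alpha_{\beta\gamma}u^\beta_xu^\gamma_y+A^\alpha_\gamma u^\gamma_x+B^\alpha_\gamma u^\gamma_y+E^\alpha=0,
\]
with coefficients depending on $z$. Put $a=-\partial f/\partial u_x$ and $b=-\partial f/\partial u_y$. With total derivatives restricted to the equation, the invariants of \cite{Bi} are
\[
H=f_u+ba+D_xa,\qquad K=f_u+ab+D_yb,\qquad (S_\gamma)^\alpha_\beta=C^\alpha_{\beta\gamma}-C^\alpha_{\gamma\beta}.
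\]
The conditions of \cite[Proposition 2.2]{Bi} are \eqref{cond} for the following data. The connection is $\Gamma^\alpha_\beta=C^\alpha_{\beta\gamma}du^\gamma+B^\alpha_\beta dx+A^\alpha_\beta dy$. The family $\cP$ consists of the coefficients of $H+K$ as a polynomial in $u_x,u_y$. The family $\cQ$ consists of the coefficients of $H-K$ and the matrices $S_\gamma$.

These conditions have the same solutions as the ones found above. Indeed, for $F=2(u_{xy}-f)$ we have $\Omega_x=b$, $\Omega_y=a$ and $\Theta=-(H+K)$. Also \eqref{H1} implies that $H-K=[D_x+b,D_y+a]$ is skew-adjoint. For these data, $\cM_k$ is by construction the nullspace of $\Phi_k$.

It remains to check \eqref{curv}. Put $X_1=\partial_x+u^\gamma_x\partial_\gamma$ and $X_2=\partial_y+u^\gamma_y\partial_\gamma$. Then $a=\Gamma(X_2)$ and $b=\Gamma(X_1)-u^\gamma_xS_\gamma$, so
\[
H-K=R(X_1,X_2)+f^\gamma S_\gamma+u_x^\gamma\,\nabla_{X_2}S_\gamma .
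\]
Thus $R(X_1,X_2)$ is skew-adjoint for every element of $\cM_1(z)$. As $u_x$ and $u_y$ vary, the bivectors $X_1\wedge X_2$ span $\Lambda^2T_zB$, and \eqref{curv} follows.
\end{proof}

\section{Concluding Remarks}

The number of differentiations needed to find all multipliers is now known for every $m$, and so is the number needed to detect a definite multiplier. For detecting a non-degenerate multiplier, Theorem \ref{main} and Section 3 give the exact number $\nu(m)$ when $2\le m\le5$, and $2m-8$ when $m\ge13$. We have not determined this last number for $6\le m\le12$. In that range, the examples and Proposition \ref{Porder} place it between
\[
\max\{2\lceil m/2\rceil,\ 2m-8\}\qquad\text{and}\qquad\min\{\nu(m),\ \lfloor3m/2\rfloor-1\}.
\]
We expect the lower value to be correct. By the proof in Section 4, this would follow if the first alternative of Proposition \ref{Pirr} always held.

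\appendix
\section{Matrices Commuting with Their Derivatives}

We keep the conventions of Section 4 and write $P_a=P^{(a)}$.

\begin{lemma}\label{Lapp}
Let $P$ be an irreducible curve of rank at least two, and let $d\ge1$. If \eqref{comm} holds and $P_0,\dots,P_d$ are nilpotent, then \eqref{md} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: depths.} Put $K_{-1}=V$ and $K_a=\ker P_0\cap\dots\cap\ker P_a$. By irreducibility, $K_a=0$ for large $a$. The \emph{depth} of a nonzero vector $v$ is the least $a$ with $P_av\ne0$. Vectors of distinct depths are independent.

If a section $v$ has depth $a$ and $c\le a$, the Leibniz rule shows that $v^{(c)}$ has depth $a-c$, with $P_{a-c}v^{(c)}=(-1)^cP_av$. Hence the spaces $I_a=P_aK_{a-1}$ satisfy $\im P=I_0\supset I_1\supset\cdots$. Their dimensions $\rho_a=\dim K_{a-1}/K_a$ are nonincreasing and add up to $m$. Commuting nilpotent matrices have a common null vector, so $K_d\ne0$ and
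\begin{equation}\label{A1}
m\ge\rho_0+d+1 .
\end{equation}

Let $k$ be least such that $Z=P_kP\ne0$. Then $I_0\subset K_{k-1}$, and therefore
\begin{equation}\label{A2}
m\ge2\rho_0+k-1\qquad\text{if }k\ge1 .
\end{equation}
If $k\ge2d$, this gives $m\ge2d+3$. From now on we assume $k<2d$.

\smallskip
\emph{Step 2: vectors in the image of $P$.} The Leibniz rule gives $P_{k-b}P_b=(-1)^bZ$ for $0\le b\le k$. By \eqref{comm}, $k$ is even. Differentiating, we get
\[
P_{k+1-b}P_b=(-1)^b(P_{k+1}P-bZ').
\]
Taking $b=k+1$ and using \eqref{comm} again, we obtain
\begin{equation}\label{A3}
P_{k+1}P=PP_{k+1}=\tfrac{k+1}2\,Z' .
\end{equation}

The matrix $Z=\pm P_{k/2}^2$ is nilpotent and commutes with $P_0,\dots,P_d$. By irreducibility its kernel is not constant. So there is a vector $e$ with $Ze=0$ and $Z'e\ne0$, and then $Pe$ has depth $k+1$. There is also a nonzero section $y$ of $\im Z\cap K_d$, of some depth $h>d$. Since $Z=PP_k$, equation \eqref{A3} shows that $y$ and $y'$ lie in $I_0$. Thus
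\begin{equation}\label{A4}
I_0\text{ contains vectors of depths }k,\ k+1,\ h-1,\ h .
\end{equation}

\smallskip
\emph{Step 3: $\rho_0\ge3$.} Suppose that $\rho_0=2$. Then $h=k+1$, $I_0=\langle y,y'\rangle$, and $Z=y\otimes\eta$ has rank one. Write $P=y'\otimes\alpha+y\otimes\beta$. Since $P_ky=0$ and $P_ky'=-P_{k+1}y$, the equation $Z=P_kP$ gives $P_{k+1}y=\lambda y$ and $\eta=-\lambda\alpha$, with $\lambda\ne0$. Restricting \eqref{A3} to $\ker\eta$ gives $\lambda\beta\equiv\frac{k+1}2\eta'$ modulo $\eta$. Hence
\[
\lambda P\equiv-\,y'\otimes\eta+\tfrac{k+1}2\,y\otimes\eta'\pmod{y\otimes\eta}.
\]
The transposed curve satisfies the same hypotheses, with the same $k$ and with $Z^T=\eta\otimes y$. So $\eta$ and $\eta'$ are independent, and for some $\tilde\lambda\neq0$,
\[
\tilde\lambda P\equiv\tfrac{k+1}2\,y'\otimes\eta-y\otimes\eta'\pmod{y\otimes\eta}.
\]
Comparing the two formulas gives $k=1$. This is impossible, because $k$ is even.

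\smallskip
\emph{Step 4: $d\le2$.} If $k=0$, then \eqref{A4} gives $\rho_0\ge d+2$, and \eqref{A1} gives $m\ge2d+3$. Otherwise $k=d=2$, and \eqref{A2} with Step 3 gives $m\ge7=2d+3$.

\smallskip
\emph{Step 5: arbitrary $d$.} If $\rho_d\ge2$, then $m\ge2d+3$. Otherwise let $j$ be least with $\rho_j=1$, so that $1\le j\le d$, and write $I_j=\C p$. For $a\le2d-j$, the matrix $P_a$ commutes with $P_0,\dots,P_j$, and so it preserves this line. By nilpotency, the depth $i$ of $p$ exceeds $d$. Put $q=2d-j-i$. Then
\begin{equation}\label{A5}
m\ge\rho_0+2(j-1)+(i-j+1)=\rho_0+2d-q-1 .
\end{equation}
If $q\le0$, Step 3 gives $m\ge2d+2$.

Let $q\ge1$. Then $P_ap\in\C p$ for $a\le i+q$, and $P_ip=\lambda p$ with $\lambda\ne0$. We use the identity
\[
P_ap^{(b)}=\sum_{c=0}^b(-1)^c\binom bc(P_{a+c}\,p)^{(b-c)} .
\]
For $a\le i\le a+b\le i+q$ it gives, modulo lower derivatives of $p$,
\begin{equation}\label{A6}
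P_ap^{(b)}\equiv(-1)^{i-a}\binom b{i-a}\lambda\,p^{(a+b-i)} .
\end{equation}
Taking $a=0$, we see that $p,\dots,p^{(q)}$ lie in $I_0$. Their depths are $i,\dots,i-q$, and $i-q=2i-2d+j\ge j+2$. If $k\le j$, then \eqref{A4} supplies two further depths. In that case $\rho_0\ge q+3$, and \eqref{A5} gives $m\ge2d+2$.

Finally we rule out $k>j$. In this case $\rho_k=1$, and $\im Z\subset I_k=\C p$, so $Z=p\otimes\eta$ for some $\eta$. Choose $e$ with $\eta(e)=1$ and put $w=Pe\in K_{k-1}$. By \eqref{A3},
\[
P_kw=p,\qquad P_{k+1}w\equiv\tfrac{k+1}2\,p'\pmod p .
\]
On the other hand, $k\le i-q<i$, and $p^{(i-k)}$ has depth $k$. So $w$ is a multiple of $p^{(i-k)}$ modulo $K_k$. We also have $P_{k+1}K_k\subset\C p$. Applying \eqref{A6} with $b=i-k$ and $a=k,\,k+1$, we obtain
\[
P_{k+1}w\equiv-(i-k)\,p'\pmod p .
\]
The vectors $p$ and $p'$ are independent, and the two coefficients of $p'$ have opposite signs. This contradiction completes the proof.
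\end{proof}

\end{document}
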